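\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GS}{\textup{$\mathcal{G}$-\textsc{Subgraph}}}
\newcommand{\Ramsey}{\textup{\textsc{Ramsey}}}
\newcommand{\MIS}{\textup{\textsc{Multicolored Independent Set}}}
\newcommand{\PHC}{\textup{coNP $\subseteq$ NP/poly}}
\newcommand{\nPHC}{\textup{coNP $\not\subseteq$ NP/poly}}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.95\textwidth}
#1\smallskip\\
\begin{tabularx}{\textwidth}{@{}l@{\hspace{3pt}}X}
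\textbf{Input:} & #2\\ \textbf{Question:} & #3
\end{tabularx}\end{minipage}\end{center}}

\title{Ramsey's Theorem Is an Essentially Optimal Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a hereditary graph class~$\G$, the problem \GS{} asks for $k$ vertices of a given graph that induce a member of~$\G$. If $\G$ contains all complete and all edgeless graphs, then Ramsey's theorem is a kernel with $4^k$ vertices. Polynomial kernels were previously excluded only for special classes~$\G$. We classify all hereditary classes. Whenever $\G$ is neither finite nor the class of all graphs, \GS{} has no polynomial kernel unless \PHC, and it is WK[1]-hard, so polynomial Turing kernels are unlikely too. Under the exponential-time version of \nPHC, it has no kernel of size~$2^{o(k)}$.

We then restrict the input. Assuming \nPHC, finding a clique or an independent set of size~$k$ in $H$-free graphs has a polynomial kernel if and only if $H$ has the Erd\H{o}s--Hajnal property. Thus, the Erd\H{o}s--Hajnal conjecture is equivalent to a statement about kernels. Finally, for weakly $\gamma$-closed graphs we improve the kernel of size $k^{\Oh(\gamma)}$ of Koana, Komusiewicz, and Sommer to one with $\Oh(\gamma k^2)$ vertices.
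\end{abstract}

\section{Introduction}

Kernelization measures how far an instance of a hard problem can be shrunk in polynomial time. A \emph{kernel} of size~$g(k)$ is a polynomial-time algorithm that turns every instance with parameter~$k$ into an equivalent instance of size at most~$g(k)$. Some kernels do hardly any computation: an extremal theorem says that all large instances are yes-instances, and so the remaining instances are small. It is natural to ask whether an algorithm that examines its input can do better than such a theorem.

We study this question for the following family of problems, where $\G$ is a fixed hereditary graph class.

\problemdef{\GS}{A graph $G$ and $k\in\mathbb{N}$.}{Is there a set $S\subseteq V(G)$ with $|S|\ge k$ and $G[S]\in\G$?}

Call $\G$ \emph{nontrivial} if it is infinite and misses at least one graph. For nontrivial classes the problem is NP-hard~\cite{LY80}, and for all other classes it is solvable in polynomial time. Khot and Raman~\cite{KR02} determined the parameterized complexity. If a nontrivial class misses some complete or some edgeless graph, then the problem is W[1]-hard. Otherwise, every graph with at least $4^k$ vertices is a yes-instance by Ramsey's theorem~\cite{ES35}, which gives a kernel of exponential size.

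Much less was known about smaller kernels. Kratsch~\cite{Kra14} excluded polynomial kernels for \Ramsey, the case in which $\G$ consists of the complete and the edgeless graphs. Kratsch, Pilipczuk, Rai, and Raman~\cite{KPRR14} extended this to two families of classes. The first consists of classes that are closed under substitution and have the Erd\H{o}s--Hajnal property, such as perfect graphs. The second consists of classes that miss a complete bipartite graph, such as chordal graphs. To our knowledge, the general case remained open. Circle graphs and distance-hereditary graphs, for example, belong to neither family, and neither do their complements.

The picture changes when the input is restricted. Koana, Komusiewicz, and Sommer~\cite{KKS21} considered the following graphs, which model triadic closure in social networks.

\begin{definition}[\cite{FRSWW20}]\label{def:weak}
A graph is \emph{weakly $\gamma$-closed} if its vertices can be ordered such that any two nonadjacent vertices have fewer than $\gamma$ common neighbors that come after the earlier of the two. Such an ordering is a \emph{closure ordering}.
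\end{definition}

They obtained a kernel of size $k^{\Oh(\gamma)}$ for \GS{} on these graphs whenever $\G$ contains all complete and all edgeless graphs. Their kernel is again an extremal theorem: weakly $\gamma$-closed graphs have cliques or independent sets of polynomial size. This is a case of a well-known conjecture.

\begin{definition}[\cite{EH89}]
A graph $H$ has the \emph{Erd\H{o}s--Hajnal property} if there is a $\delta>0$ such that every $H$-free graph on $n$ vertices has a clique or an independent set of size at least~$n^\delta$. The \emph{Erd\H{o}s--Hajnal conjecture} states that every graph has this property.
\end{definition}

Three questions arise. For which classes~$\G$ is there a polynomial kernel on general graphs? Can the exponential bound be improved at all? And on restricted inputs, is a Ramsey-type theorem the only way to obtain a polynomial kernel?

\paragraph{Our Results.}
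We answer the first two questions for all hereditary classes. For every nontrivial hereditary class~$\G$, the problem \GS
\begin{itemize}
\item has no polynomial kernel unless \PHC{} (Theorem~\ref{thm:poly}),
\item is WK[1]-hard, which is the standard evidence against polynomial Turing kernels (Theorem~\ref{thm:wk}), and
\item has no kernel of size $2^{o(k)}$ under Hypothesis~\ref{hyp} below (Theorem~\ref{thm:exp}).
\end{itemize}
Hence, in every fixed-parameter tractable case that is not trivial, the optimal kernel size is~$2^{\Theta(k)}$, and Ramsey's theorem attains it. We are not aware of an earlier lower bound of this strength even for \Ramsey.

All three statements follow from one reduction (Lemma~\ref{lem:red}). It replaces the vertices of an \textsc{Independent Set} instance by independent sets and the edges by pseudorandom bipartite graphs. Intersecting a hard instance with a random graph is an idea of Feige and Kogan~\cite{FK05}, who used it to prove inapproximability. We also use a padding by large independent sets in the spirit of Khot and Raman~\cite{KR02}. Our reduction needs no approximation gap, and its parameter depends only logarithmically on the number of vertices. The two-source extractors of Li~\cite{Li23} make it deterministic at a polylogarithmic cost.

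We answer the third question for \Ramsey{} on $H$-free graphs, for every~$H$. Assuming \nPHC, there is a polynomial kernel if and only if $H$ has the Erd\H{o}s--Hajnal property (Theorem~\ref{thm:eh}). The connection is quantitative, so it has content even if the conjecture is true: for prime~$H$, the degree of the best kernel is determined up to a constant factor by the best~$\delta$ (Theorem~\ref{thm:ehq}). The proof adapts the host graph method of Kratsch~\cite{Kra14}.

Finally, we show that the exponent in the kernel for weakly $\gamma$-closed graphs need not depend on~$\gamma$: there is a kernel with fewer than $2(\gamma+1)k^2$ vertices (Theorem~\ref{thm:weak}). A bound of this order was known for the smaller class of $c$-closed graphs~\cite{KKS20}.

We do not determine the base of the exponential, and we do not decide the Erd\H{o}s--Hajnal conjecture for any new graph. The question of~\cite{KKS21} on \textsc{Dominating Set} is not addressed here; see~\cite{CMR26,LS21} for algorithms for that problem.

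\paragraph{Preliminaries.}
Let $[n]:=\{1,\dots,n\}$. Logarithms have base two. We write $\alpha(G)$ and $\omega(G)$ for the independence number and the clique number of~$G$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to~$H$. A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. By Ramsey's theorem, an infinite hereditary class contains all complete graphs or all edgeless graphs. The \emph{join} of graphs is their disjoint union together with all edges between different graphs.

A \emph{compression} is defined like a kernel, except that its output may be an instance of an arbitrary language. A \emph{weak $q$-composition} from a language~$L$ to a parameterized problem is a polynomial-time algorithm that receives $t^q$ strings of length~$n$. It outputs one instance, with parameter at most $t\cdot n^{\Oh(1)}$, that is a yes-instance if and only if at least one of the strings is in~$L$.

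\begin{lemma}[\cite{DM12,HW12}]\label{lem:weakcomp}
If there is a weak $q$-composition from an NP-hard language to a parameterized problem, then this problem has no compression of size $\Oh(k^{q-\varepsilon})$ for any $\varepsilon>0$, unless \PHC.
\end{lemma}

A \emph{polynomial parameter transformation} is a polynomial-time reduction that increases the parameter at most polynomially. The class WK[1] of Hermelin et al.~\cite{HKSWW15} consists of the problems that have such a transformation to \textsc{Clique} parameterized by $k\log n$. Its complete problems include \textsc{Connected Vertex Cover}, and it is conjectured that they have no polynomial Turing kernels~\cite{HKSWW15}.

The exponential lower bound uses the following hypothesis. It relates to \nPHC{} as the Exponential Time Hypothesis relates to P $\ne$ NP, and it is the \textsc{3-SAT} counterpart of the nonuniform hypothesis of Carmosino et al.~\cite{CGIMPS16}.

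\begin{hypothesis}\label{hyp}
There is an $\varepsilon>0$ such that the unsatisfiable 3-CNF formulas on $m$ variables cannot be recognized by nondeterministic circuits of size $\Oh(2^{\varepsilon m})$.
\end{hypothesis}

\section{Hereditary Subgraph Problems in General Graphs}

We reduce from the following NP-hard problem.

\problemdef{\MIS}{A graph $G$ and a partition $(V_1,\dots,V_k)$ of $V(G)$ into (possibly empty) cliques.}{Does $G$ have an independent set of size $k$?}

Adding an isolated vertex as a new clique increases $k$ by one and preserves the answer. We may thus assume that $k\ge2$, and that any given instances have the same~$k$. Instances with the same $k$ are easy to combine.

\begin{lemma}\label{lem:join}
Let $(G_j,(V^j_1,\dots,V^j_k))$, $j\in[t]$, be instances of \MIS. Then the join of the graphs $G_j$ with the sets $V_i:=\bigcup_{j}V_i^j$ is an instance of the same problem. It is a yes-instance if and only if one of the given instances is.
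\end{lemma}
\begin{proof}
Each $V_i$ is a clique of the join, and each independent set of the join lies within a single~$G_j$.
\end{proof}

\subsection{Balanced Graphs}

For sets $X,Y$ of integers, we write $X<Y$ if every element of $X$ is smaller than every element of~$Y$.

\begin{definition}
A graph $R$ with vertex set $[N]$ is \emph{$\ell$-balanced} if, for all $X<Y$ with $|X|,|Y|\ge\ell$, the number of edges between $X$ and $Y$ is at least $\frac14|X||Y|$ and at most $\frac34|X||Y|$.
\end{definition}

\begin{lemma}\label{lem:random}
For every $N\ge2$, there is a $\lceil20\log N\rceil$-balanced graph on $[N]$.
\end{lemma}
\begin{proof}
Let $\ell:=\lceil20\log N\rceil$. It suffices to consider sets of size exactly~$\ell$, since the edge density between larger sets is the average density between their subsets of size~$\ell$. Choose each edge independently with probability~$1/2$. By Hoeffding's inequality, a fixed pair $X<Y$ violates the condition with probability at most $2e^{-\ell^2/8}$. There are at most $N^{2\ell}\le2^{\ell^2/10}$ pairs, and $2^{\ell^2/10}\cdot2e^{-\ell^2/8}<1$ because $\ell\ge20$.
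\end{proof}

For an explicit construction, we use Li's two-source extractor with error~$1/4$.

\begin{proposition}[Li~\cite{Li23}]\label{prop:li}
There are a constant $c$ and a polynomial-time computable family of functions $E\colon\{0,1\}^b\times\{0,1\}^b\to\{0,1\}$, $b\ge 2$, with the following property. For all $X,Y\subseteq\{0,1\}^b$ of size at least~$b^c$, the fraction of pairs in $X\times Y$ on which $E$ equals~$1$ lies in $[\frac14,\frac34]$.
\end{proposition}

Identify $[N]$ with a set of strings of length $\lceil\log N\rceil$, and make $x<y$ adjacent if $E(x,y)=1$. This gives the following.

\begin{corollary}\label{cor:explicit}
For $N\ge 3$, a $\lceil\log N\rceil^c$-balanced graph on $[N]$ can be computed in $N^{\Oh(1)}$ time.
\end{corollary}

The standard greedy argument finds every small graph in a balanced graph.

\begin{lemma}\label{lem:embed}
Let $R$ be $\ell$-balanced, let $H$ be a graph with vertex set $[h]$, and let $X_1<\dots<X_h$ be subsets of $V(R)$ of size at least $h4^h\ell$. Then there are $x_i\in X_i$, $i\in[h]$, such that $x_ix_j\in E(R)$ if and only if $ij\in E(H)$.
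\end{lemma}
\begin{proof}
For $i<j$, say that $x\in X_i$ and $y\in X_j$ \emph{fit} if they are adjacent in $R$ exactly when $ij\in E(H)$. We choose $x_1,\dots,x_h$ in this order. Before choosing $x_i$, we have for each $j\ge i$ a set $Y_j\subseteq X_j$ of at least $h4^{h-i+1}\ell$ vertices that fit all of $x_1,\dots,x_{i-1}$. Initially, $Y_j=X_j$.

Fix $j>i$. Fewer than $\ell$ vertices of $Y_i$ fit less than a quarter of~$Y_j$, since otherwise these vertices and $Y_j$ would violate the balance condition. As $|Y_i|\ge h\ell$, some $x_i\in Y_i$ fits at least a quarter of $Y_j$ for every $j>i$. We choose this vertex and restrict each $Y_j$ to the vertices that fit it.
\end{proof}

\subsection{The Reduction}

\begin{lemma}\label{lem:red}
For every nontrivial hereditary class $\G$, there are a constant $C$ and a polynomial-time algorithm with the following behavior. It receives an instance $(G,(V_1,\dots,V_k))$ of \MIS{} with $k\ge2$, an integer~$\ell$, and an $\ell$-balanced graph $R$ with at least $C(|V(G)|+k)k\ell$ vertices. It outputs an equivalent instance $(G',k')$ of \GS{} with $k'\le Ck^2\ell$.
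\end{lemma}

We may assume that $\G$ contains all edgeless graphs. Otherwise, it contains all complete graphs; we then run the algorithm for the class of complements and complement the output. Let $r\ge1$ be the largest integer such that all $r$-colorable graphs belong to~$\G$. It exists because $\G$ misses some graph. Fix an $(r+1)$-colorable graph $H\notin\G$ and a proper coloring $\chi\colon V(H)\to[r+1]$. Name the vertices of $H$ by $1,\dots,h$ such that $\chi(1)\le\dots\le\chi(h)$.

\paragraph{Construction.}
Let
\[
s:=h4^h\ell,\qquad L:=kh(h+1)s,\qquad M:=rkL,\qquad k':=(r-1)M+kL.
\]
Let $G^+$ be the join of $G$ and a complete graph on $r-1$ new vertices $a_1,\dots,a_{r-1}$. To the vertices $v$ of $G^+$ we assign pairwise disjoint intervals $B_v\subseteq V(R)$, called \emph{blocks}. A block has size $L$ if $v\in V(G)$ and size $M$ otherwise. The vertex set of $G'$ is the union of the blocks. Two vertices $x\in B_u$ and $y\in B_v$ are adjacent in $G'$ if and only if
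\[
uv\in E(G^+)\quad\text{and}\quad xy\in E(R).
\]
In particular, every block is an independent set. For $C:=r^2h^2(h+1)4^h$, the graph $R$ has room for all blocks and $k'\le Ck^2\ell$. It remains to prove that the instances are equivalent.

\begin{lemma}\label{lem:forward}
If $G$ has an independent set $I$ of size $k$, then $(G',k')$ is a yes-instance.
\end{lemma}
\begin{proof}
The $r$ sets $B_{a_1},\dots,B_{a_{r-1}}$ and $\bigcup_{v\in I}B_v$ are independent in $G'$ and have $k'$ vertices in total. Their union induces an $r$-colorable graph, which belongs to~$\G$.
\end{proof}

For the converse, fix a set $S$ with $G'[S]\in\G$. Since $\G$ is hereditary, $G'[S]$ is $H$-free. Call a vertex $v$ of $G^+$ \emph{heavy} if $|S\cap B_v|\ge hs$, and \emph{light} otherwise.

\begin{lemma}\label{lem:heavy}
No $r+1$ heavy vertices form a clique in $G^+$.
\end{lemma}
\begin{proof}
Suppose that the heavy vertices $v_1,\dots,v_{r+1}$ form a clique, where $B_{v_1}<\dots<B_{v_{r+1}}$. Since $\chi$ is nondecreasing, we can choose sets $X_1<\dots<X_h$ of size $s$ with $X_i\subseteq S\cap B_{v_{\chi(i)}}$. Let $x_1,\dots,x_h$ be the vertices given by Lemma~\ref{lem:embed}. If $\chi(i)\ne\chi(j)$, then $G'$ and $R$ agree on the pair $x_ix_j$. If $\chi(i)=\chi(j)$, then $ij\notin E(H)$ and $x_ix_j\notin E(G')$. Thus, $x_1,\dots,x_h$ induce $H$ in $G'[S]$, a contradiction.
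\end{proof}

\begin{lemma}\label{lem:light}
The blocks of the light vertices of $G$ together contain fewer than $L$ vertices of~$S$.
\end{lemma}
\begin{proof}
Fix $i\in[k]$. Go through the blocks of the light vertices of $V_i$ in increasing order and collect them into groups. A group is closed as soon as it contains at least $s$ vertices of~$S$. Hence, every group, including a possible last group that is not closed, contains fewer than $(h+1)s$ vertices of~$S$.

Suppose that there are $h$ closed groups. Their intersections with $S$ are sets $X_1<\dots<X_h$ of size at least~$s$, so Lemma~\ref{lem:embed} gives vertices $x_1,\dots,x_h$ that induce $H$ in~$R$. These vertices lie in the blocks of distinct vertices of the clique~$V_i$. Therefore, they also induce $H$ in $G'[S]$, a contradiction.

So there are at most $h$ groups in total, and they contain fewer than $h(h+1)s$ vertices of~$S$. Summing over $i\in[k]$ gives the claim.
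\end{proof}

\begin{lemma}\label{lem:backward}
If $|S|\ge k'$, then $G$ has an independent set of size $k$.
\end{lemma}
\begin{proof}
Suppose first that some $a_j$ is light. By Lemma~\ref{lem:heavy}, each clique $V_i$ contains at most $r$ heavy vertices. Together with Lemma~\ref{lem:light}, this gives
\[
|S|<(r-2)M+hs+rkL+L\le(r-1)M+2L\le k',
\]
a contradiction. Hence, $a_1,\dots,a_{r-1}$ are all heavy. Two adjacent heavy vertices of $G$ would extend them to a clique of size $r+1$. So, by Lemma~\ref{lem:heavy}, the heavy vertices of $G$ form an independent set. If there were at most $k-1$ of them, then Lemma~\ref{lem:light} would give $|S|<(r-1)M+(k-1)L+L=k'$.
\end{proof}

Lemmas~\ref{lem:forward} and~\ref{lem:backward} complete the proof of Lemma~\ref{lem:red}.

\subsection{Polynomial Kernels and Turing Kernels}

We first supply the balanced graph deterministically.

\begin{lemma}\label{lem:ppt}
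For every nontrivial hereditary class $\G$, there is a polynomial-time reduction from \MIS{} to \GS{} with $k'\in\Oh(k^2\log^cn)$, where $n:=\max\{|V(G)|,k\}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:red} with the graph on $n^3$ vertices from Corollary~\ref{cor:explicit}. Here $\ell\in\Oh(\log^cn)$, so $n^3\ge2Cn^2\ell$ once $n$ exceeds a constant. Smaller instances are solved by brute force.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $\G$ be a hereditary class and assume \nPHC. Then \GS{} has a polynomial kernel if and only if $\G$ is finite or the class of all graphs. In all other cases, it has no polynomial compression.
\end{theorem}
\begin{proof}
In the two trivial cases, the problem is solvable in polynomial time. Let $\G$ be nontrivial and let $q\in\mathbb{N}$. Given $t^q$ instances of \MIS{} of length~$n$, we combine them by Lemma~\ref{lem:join} and apply Lemma~\ref{lem:ppt}. The resulting parameter is in $\Oh(n^2\log^c(t^qn))$ and thus at most $t\cdot n^{\Oh(1)}$. This is a weak $q$-composition for every~$q$, and Lemma~\ref{lem:weakcomp} applies.
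\end{proof}

\begin{theorem}\label{thm:wk}
For every nontrivial hereditary class $\G$, \GS{} is \textup{WK[1]}-hard. If $\G$ contains all complete and all edgeless graphs and membership in $\G$ is in \textup{NP}, then it is \textup{WK[1]}-complete.
\end{theorem}
\begin{proof}
Let $(G,k)$ be an instance of \textsc{Clique}. Take the vertex set $[k]\times V(G)$, and make distinct vertices $(i,u)$ and $(j,v)$ adjacent unless $i\ne j$ and $uv\in E(G)$. This is an equivalent instance of \MIS. Applying Lemma~\ref{lem:ppt} yields a parameter that is polynomial in $k\log n$, which proves hardness.

For membership, let $(G,k)$ be an instance of \GS. We may assume $2\le k\le|V(G)|<4^k$, as the answer is known otherwise. By the Cook--Levin theorem, we can compute a 3-CNF formula $\varphi$ of size $k^{\Oh(1)}$ with designated variables $e_{ij}$, $1\le i<j\le k$, such that an assignment to these variables extends to a satisfying one exactly when it describes a member of~$\G$.

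We build a graph whose vertices are partial assignments. For each pair $i<j$, it has a part with one vertex for each ordered pair $(u,v)$ of distinct vertices of~$G$. This vertex assigns $u$ to position~$i$, assigns $v$ to position~$j$, and sets $e_{ij}$ to true exactly when $uv\in E(G)$. For each clause of~$\varphi$, there is a part consisting of the satisfying assignments to the variables of that clause. Vertices from different parts are adjacent if they are consistent. A clique that meets all parts exists if and only if $k$ vertices of $G$ induce a member of~$\G$. There are $k^{\Oh(1)}$ parts and $2^{\Oh(k)}$ vertices, so this is a polynomial parameter transformation.
\end{proof}

In particular, all problems in the second part of Theorem~\ref{thm:wk} are equivalent under polynomial parameter transformations.

\subsection{Kernels of Subexponential Size}

We need the covering argument of Fortnow and Santhanam~\cite{FS11} at an exponential scale, so we recall its proof.

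\begin{lemma}[\cite{FS11}]\label{lem:cover}
Let $U$ be a finite nonempty set, and let $f$ be a function on $U^t$ with at most $2^t$ values. Then there is a set $Z$ of at most $\log|U|+1$ values of $f$ such that every element of $U$ is an entry of some tuple that $f$ maps into~$Z$.
\end{lemma}
\begin{proof}
Let $U'\ne\emptyset$ be the set of elements not covered so far. Some value $z$ has at least $(|U'|/2)^t$ preimages in $(U')^t$. These preimages have at least $|U'|/2$ distinct entries in total. Adding $z$ to $Z$ therefore removes at least half of~$U'$.
\end{proof}

\begin{theorem}\label{thm:exp}For every nontrivial hereditary class $\G$, \GS{} has no compression of size $2^{o(k)}$, unless Hypothesis~\ref{hyp} fails.
\end{theorem}
\begin{proof}
Suppose that such a compression exists. Fix an integer $p\ge4$. We construct nondeterministic circuits of size $2^{\Oh(m/p)}$ for unsatisfiability, where the hidden constant does not depend on $p$ and $m$ is sufficiently large. Since $p$ is arbitrary, this refutes the hypothesis.

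Split the $m$ variables into $p$ groups of size at most $\lceil m/p\rceil$, and let
\[
\kappa:=\binom p3,\qquad t:=\kappa\cdot8^{\lceil m/p\rceil}.
\]
For a 3-CNF formula $\varphi$, define a graph $G_\varphi$ as follows. For each triple of groups, its vertices include all assignments to these groups that satisfy every clause of $\varphi$ whose variables lie in them. Two vertices are adjacent if they disagree on some variable. The graph has at most $t$ vertices, and the triples partition it into $\kappa$ cliques. Every clause lies within some triple. Hence, $G_\varphi$ has an independent set of size $\kappa$ if and only if $\varphi$ is satisfiable.

By Lemma~\ref{lem:random}, we can fix an $\ell$-balanced graph $R$ on $t^3$ vertices with $\ell\in\Oh(\log t)$. Given formulas $\varphi_1,\dots,\varphi_t$, combine the graphs $G_{\varphi_j}$ by Lemma~\ref{lem:join}, apply Lemma~\ref{lem:red} with~$R$, and compress the result. For large~$m$, the graph $R$ is big enough, as the combined graph has at most $t^2$ vertices. Denote the output by $f(\varphi_1,\dots,\varphi_t)$. It is a no-instance if and only if all $\varphi_j$ are unsatisfiable.

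The parameter before compression is at most $C\kappa^2\ell$, which is in $\Oh(\log t)$ since $p$ is fixed. Thus, the output has $t^{o(1)}$ bits, and $f$ has at most $2^t$ values for large~$m$. Moreover, with $R$ hardwired, $f$ has a circuit of size $t^D$ for large~$m$, where $D$ depends only on $\G$ and the compression.

Let $U$ be the set of unsatisfiable formulas, viewed as sets of clauses. Then $\log|U|\in\Oh(m^3)$. Lemma~\ref{lem:cover}, applied to the restriction of $f$ to~$U^t$, yields a set $Z$ of $\Oh(m^3)$ no-instances. On input~$\varphi$, our circuit guesses a $t$-tuple of formulas that contains~$\varphi$ and accepts if $f$ maps it into~$Z$. Every unsatisfiable formula is accepted by the choice of~$Z$. No satisfiable formula is accepted, because $Z$ contains only no-instances. The circuit has size $t^{D+\Oh(1)}=2^{\Oh(m/p)}$.
\end{proof}

\begin{corollary}
Let $\G$ be a nontrivial hereditary class that contains all complete and all edgeless graphs. Under Hypothesis~\ref{hyp}, the optimal kernel size of \GS{} is $2^{\Theta(k)}$.
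\end{corollary}

\section{Ramsey in \texorpdfstring{$H$}{H}-free Graphs}

Every hereditary class of input graphs, other than the class of all graphs, consists of $H$-free graphs for some~$H$. Erd\H{o}s and Hajnal~\cite{EH89} showed that $H$-free graphs on $n$ vertices have a clique or an independent set of size $2^{\Omega(\sqrt{\log n})}$. Therefore, the following problem has a kernel of size $k^{\Oh(\log k)}$ on every such class, and the exponential lower bound is specific to unrestricted inputs.

\problemdef{\Ramsey}{A graph $G$ and $k\in\mathbb{N}$.}{Does $G$ have a clique or an independent set of size $k$?}

We now determine when the kernel can be made polynomial.

For graphs $F$ and $G_v$, $v\in V(F)$, the \emph{substitution} $F[G_v]$ is the disjoint union of the graphs $G_v$, together with all edges between $G_u$ and $G_v$ for each $uv\in E(F)$. Its independence number is the maximum of $\sum_{v\in I}\alpha(G_v)$ over all independent sets $I$ of~$F$. The analogous formula holds for the clique number. A graph $H$ is \emph{prime} if it is not a substitution of graphs that are all smaller than~$H$. If $H$ is prime and $F$ and all $G_v$ are $H$-free, then $F[G_v]$ is $H$-free.

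The next lemma turns a single graph without large cliques or independent sets into host graphs of all sizes. As in~\cite{Kra14}, every vertex of a host must lie in a maximum independent set.

\begin{lemma}\label{lem:host}
Let $H$ be prime and let $q\in\mathbb{N}$. Suppose that some $H$-free graph $F_0$ satisfies $\alpha(F_0),\omega(F_0)<|V(F_0)|^{1/(q+1)}$. Then, given $t$, we can compute in $t^{\Oh(1)}$ time an $H$-free graph $F$ such that $|V(F)|\ge t^q$, both $\alpha(F)$ and $\omega(F)$ are in $\Oh(t)$, and every vertex of $F$ lies in a maximum independent set.
\end{lemma}
\begin{proof}
Let $n_0:=|V(F_0)|$. Repeatedly remove a maximum independent set from $F_0$ until no vertex is left. The sizes of the removed sets are nonincreasing and take fewer than $n_0^{1/(q+1)}$ values. Hence, for some $a$, the removed sets of size $a$ have $n_1\ge n_0^{q/(q+1)}$ vertices in total. Let $F_1$ be the subgraph that they induce.

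When the first of these sets was removed, the remaining graph contained $F_1$ and had independence number~$a$. So $\alpha(F_1)=a$, and every vertex of $F_1$ lies in a maximum independent set. Furthermore, $n_1\ge2$ and $\alpha(F_1),\omega(F_1)\le n_1^{1/q}$. The graph $F_1$ does not depend on~$t$.

Obtain $F_{j+1}$ by substituting a copy of $F_1$ for every vertex of~$F_j$. By induction, $F_j$ is $H$-free, has $n_1^j$ vertices, and satisfies $\alpha(F_j),\omega(F_j)\le n_1^{j/q}$. Also by induction, each of its vertices lies in a maximum independent set. Let $F:=F_j$ for the least $j\ge1$ with $n_1^j\ge t^q$. Then $n_1^j\le n_1t^q$, and so $\alpha(F),\omega(F)\le n_1t$.
\end{proof}

\begin{theorem}\label{thm:ehq}
Let $H$ be a prime graph with at least six vertices and let $q\in\mathbb{N}$.
\begin{enumerate}
\item If every $H$-free graph on $n$ vertices has a clique or an independent set of size at least $n^{1/(q+1)}$, then \Ramsey{} on $H$-free graphs has a kernel with at most $k^{q+1}$ vertices.
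\item Otherwise, \Ramsey{} on $H$-free graphs has no compression of size $\Oh(k^{q-\varepsilon})$ for any $\varepsilon>0$, unless \PHC.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case, every graph with at least $k^{q+1}$ vertices is a yes-instance.

Consider the second case. Having six vertices, $H$ contains a triangle or an independent set of size three. Complementation preserves primality, the assumption of the second case, and the answer to \Ramsey. We may thus assume that $H$ contains a triangle, so that all triangle-free graphs are $H$-free. We give a weak $q$-composition from \textsc{Independent Set} on triangle-free graphs, which is NP-hard~\cite{Pol74}.

Given $t^q$ instances of length~$n$, compute the graph $F$ of Lemma~\ref{lem:host}. Let $a:=\alpha(F)$ and $w:=\omega(F)$; both numbers are known from the construction. Assign an instance $(G_v,k_v)$ to each vertex $v$ of~$F$, using every instance at least once. We may assume $k_v\le n$. Let
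\[
K:=n+\lceil3w/a\rceil .
\]
To obtain $G_v'$, add $K-k_v$ isolated vertices to $G_v$, and then take the join with an edgeless graph on $K-1$ vertices. This join is a substitution of triangle-free graphs into a single edge, so $G'_v$ is $H$-free, and $\omega(G'_v)\le3$. Moreover, $\alpha(G_v')\ge K$ if $(G_v,k_v)$ is a yes-instance, and $\alpha(G_v')=K-1$ otherwise. We output
\[
G':=F[G_v'],\qquad k':=a(K-1)+1 .
\]
The graph $G'$ is $H$-free, and $k'\le an+3w+1\in\Oh(tn)$.

Since $\omega(G')\le3w\le a(K-1)$, there is no clique of size~$k'$. If all given instances are no-instances, then $\alpha(G')=a(K-1)<k'$. If $(G_v,k_v)$ is a yes-instance, then a maximum independent set of $F$ that contains $v$ shows that $\alpha(G')\ge(a-1)(K-1)+K=k'$. The claim now follows from Lemma~\ref{lem:weakcomp}.
\end{proof}

To pass from prime graphs to all graphs, we use two known facts. First, a substitution of graphs with the Erd\H{o}s--Hajnal property has the property as well~\cite{APS01}. Second, all graphs with at most five vertices have the property~\cite{APS01,CS08,CSSS23,NSS23}.

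\begin{theorem}\label{thm:eh}
Assume \nPHC{} and let $H$ be any graph. Then \Ramsey{} on $H$-free graphs has a polynomial kernel if and only if $H$ has the Erd\H{o}s--Hajnal property.
\end{theorem}
\begin{proof}
If $H$ has the property with exponent~$\delta$, then every $H$-free graph with at least $k^{1/\delta}$ vertices is a yes-instance.

Otherwise, let $H_0$ be a smallest induced subgraph of $H$ that lacks the property. By the two facts above, $H_0$ is prime and has at least six vertices. The second case of Theorem~\ref{thm:ehq} applies to $H_0$ for every~$q$. So there is no polynomial compression on $H_0$-free graphs, and all these graphs are $H$-free.
\end{proof}

\begin{corollary}
Assume \nPHC. The Erd\H{o}s--Hajnal conjecture holds if and only if \Ramsey{} has a polynomial kernel on $H$-free graphs for every graph~$H$.
\end{corollary}

\section{Ramsey-Type Problems in Weakly Closed Graphs}

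In view of the previous section, it is natural to look for a better kernel on weakly $\gamma$-closed graphs by way of a better Ramsey bound. The bound in~\cite{KKS21} is $(a+b)^{\gamma+\Oh(1)}$. We improve it by a local search along a closure ordering.

\begin{lemma}\label{lem:weakramsey}
Let $a,b\ge2$. Every weakly $\gamma$-closed graph with at least $2b(a+\gamma b)$ vertices has a clique of size $a$ or an independent set of size~$b$.
\end{lemma}
\begin{proof}
Let $G$ be a weakly $\gamma$-closed graph that has neither. We process its vertices in a closure ordering. We maintain an independent set $I$, initially empty, and a set $C_u$ for each $u\in I$. The invariant is that $C_u\cup\{u\}$ is a clique, and that each vertex of $C_u$ comes after $u$ and has no other neighbor in~$I$. The next vertex $v$ is handled as follows.
\begin{enumerate}
\item If $v$ has two neighbors $x,y\in I$, discard $v$ and \emph{charge} it to the pair $\{x,y\}$.
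\item If $v$ has exactly one neighbor $u\in I$ and is adjacent to all of $C_u$, add $v$ to~$C_u$.
\item If $v$ has exactly one neighbor $u\in I$ and is nonadjacent to some $w\in C_u$, replace $u$ in $I$ by $v$ and~$w$. Drop the rest of~$C_u$.
\item If $v$ has no neighbor in $I$, add $v$ to~$I$.
\end{enumerate}
In the last two cases, each new member $y$ of $I$ receives $C_y:=\emptyset$. If a vertex of some set $C_x$ is adjacent to such a~$y$, we remove it from~$C_x$, discard it, and charge it to $\{x,y\}$. This restores the invariant.

Let $W$ be the set of vertices that belong to $I$ at some time. Each of the last two cases increases $|I|$ by one and adds at most two vertices to~$W$. Hence, $|W|<2b$. A vertex charged to $\{x,y\}$ is a common neighbor of the nonadjacent vertices $x,y\in W$, and it comes after at least one of them. By Definition~\ref{def:weak}, fewer than $\gamma$ vertices are charged to each pair.

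Every uncharged vertex outside $W$ lies in some $C_u$ either when $u$ leaves $I$ or at the end. There are at most $a-2$ such vertices for each $u\in W$. Altogether,
\[
|V(G)|\le(a-1)|W|+(\gamma-1)\binom{|W|}{2}<2ab+2\gamma b^2.\qedhere
\]
\end{proof}

The least $\gamma$ for which a graph is weakly $\gamma$-closed can be computed in polynomial time~\cite{FRSWW20}. Setting $a=b=k$ thus gives the following.

\begin{theorem}\label{thm:weak}
Let $\G$ contain all complete and all edgeless graphs. Then \GS{} on weakly $\gamma$-closed graphs has a kernel with fewer than $2(\gamma+1)k^2$ vertices.
\end{theorem}

The quadratic dependence on $k$ in the underlying Ramsey bound is necessary, as the disjoint union of $k-1$ cliques of size $k-1$ is weakly $1$-closed. For nontrivial hereditary~$\G$, Theorem~\ref{thm:poly} shows that the dependence of the kernel on $\gamma$ cannot be removed unless \PHC.

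\end{document}
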